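\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{\normalsize\textbf{FROM FRACTIONAL BROWNIAN MOTION TO THE FRACTIONAL
LANGEVIN EQUATION IN REVERSIBLE PARTICLE SYSTEMS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a nonlinear fluctuation--dissipation theorem for anomalous
diffusion. Suppose that a tagged particle, or a current, in a reversible
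particle system converges in equilibrium to fractional Brownian motion (fBm).
Then, under a weak external force given by any Lipschitz function of the
position, it converges to the solution of the fractional Langevin equation.
No moment bound, mixing estimate, gradient condition or hydrodynamic limit is
assumed. For the tagged particle in the symmetric exclusion process, this
proves the equation that had been obtained by a harmonic approximation.

The convergence also holds conditionally on the initial configuration. The
part of the noise which this configuration does not determine is always the
odd part of fBm; for occupation times it is always sub-fractional Brownian
motion. Consequently, every reversible particle picture of fBm is also a
picture of these two processes. The results hold for an arbitrary continuous
centered Gaussian limit in place of fBm.
\end{abstract}

\section{Introduction}

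This paper derives from particle systems the overdamped fractional Langevin
equation
\begin{equation}\label{FLE}
 Z_t=K\xi^H_t+K^2H\int_0^t(t-s)^{2H-1}F(Z_s)\,ds,\qquad 0<H\le\tfrac12 ,
\end{equation}
and explains the role played in such systems by the centered Gaussian
processes with covariances
\begin{align}
 E\xi^H_s\xi^H_t&=\tfrac12\bigl(s^{2H}+t^{2H}-|t-s|^{2H}\bigr),\\
 E\zeta^H_s\zeta^H_t&=s^{2H}+t^{2H}-\tfrac12\bigl((s+t)^{2H}+|t-s|^{2H}\bigr),\\
 E\eta^H_s\eta^H_t&=(s+t)^{2H}-|t-s|^{2H},
\end{align}
where $0<H<1$. Here $\xi^H$ is fractional Brownian motion (fBm). Up to
constants, $\zeta^H$ and $\eta^H$ are the even and odd parts of a two-sided
fBm \cite{DvZ}. The process $\zeta^H$ is called sub-fractional Brownian motion
(sub-fBm, \cite{BGT04}), and $\int_0^t\eta^H_s\,ds$ is a multiple of the
negative sub-fBm of index $H+1$.

Bojdecki and Talarczyk \cite{BT} gave particle pictures of all these
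processes, for all values of $H$, using independent or branching particles.
Sub-fBm also appears when independent particles start from a deterministic
configuration \cite{BGT10}, and $\eta^H$ appears in an urn scheme of Durieu
and Wang \cite{DW}. Physicists have found the covariance of $\eta^{1/4}$ for a
tagged particle in a single file with frozen initial positions \cite{LB,KMS}.
These findings raise two questions. Is there a general reason why the same
three processes keep appearing together? And does a particle picture of fBm
say anything once the system is acted upon, so that the motion is no longer
Gaussian?

The expected answer to the second question is \eqref{FLE}, a standard model of
subdiffusion in a force field \cite{KX,LLL}. For a harmonic bath such
equations are obtained by solving the linear dynamics \cite{Zw}. For single
files, Lizana et al.\ \cite{Liz} arrived at \eqref{FLE} by replacing the true
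interaction with a harmonic one. On the rigorous side, Lebowitz and Rost
\cite{LR} treated a weak constant force in the diffusive case $H=\frac12$, and
Landim, Olla and Volchan \cite{LOV} proved a law of large numbers and an
Einstein relation for an exclusion particle driven by a fixed constant force.
We know of no earlier proof of \eqref{FLE}, with $H<\frac12$ and general $F$,
for a system that is not harmonic.

We answer both questions for reversible systems, assuming only the invariance
principle in equilibrium. Theorem \ref{thm:q} says that, given the initial
configuration, the limit is still Gaussian and has a nonrandom covariance. It
is the covariance of the odd part for currents and tagged particles, and of
the even part for occupation times. For additive functionals of reversible
chains with $H=\frac12$, results of this kind go back to Kipnis and Varadhan
\cite{KV}; see also Peligrad and Utev \cite{PU}.

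The main result, Theorem \ref{thm:F}, says that under a weak force the limit
solves \eqref{FLE}, again conditionally on the initial configuration. Combined
with the invariance principle of Peligrad and Sethuraman \cite{PS}, it gives
\eqref{FLE} with $H=\frac14$ for the symmetric exclusion process (Corollary
\ref{cor:sep}).

The method of \cite{LR} is a change of measure, and it is not available for
$H<\frac12$. Up to time $T$ the particle makes about $T$ jumps, whose rates the
force changes by a factor $1+O(T^{-H})$. The relative entropy of the forced
motion is therefore of order $T^{1-2H}\to\infty$. We argue differently. By
reversibility, the past and the future are independent copies of each other
given the present. A rigidity theorem of Zheng and Zhou \cite{ZZ} for
exchangeable sequences then shows that the conditional laws are asymptotically
Gaussian. Hence products of conditional characteristic functions are again, in
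the limit, such functions. The new step is that this relation holds in the
energy norm, not only in $L^2$. This allows us to compute how a potential
changes the Dirichlet form, with no knowledge of the microscopic dynamics.

We use the following notation:\\
$D$: the Skorokhod space $D([0,\infty),\R)$;\\
$\Rightarrow$: convergence in law as $T\to\infty$; spaces of probability
measures carry the weak topology;\\
$o(1)$: a quantity tending to $0$ as $T\to\infty$;\\
$C$: a constant independent of $T$, which may change from line to line.

The systems and the results are presented in Section 2, and the proofs are
given in Section 3.

\section{Results}

\subsection{Conditioning on the initial configuration}\label{sec:q}

Let $(N_t)_{t\in\R}$ be a stationary Markov process in a Polish space
$\Omega$, reversible with respect to its marginal law $\mu$. Let
$(X_t)_{t\in\R}$ be a real c\`adl\`ag process with stationary increments and
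$X_0=0$. We assume that, for $\eps=1$ or $\eps=-1$,
\begin{equation}\label{rep}
\begin{gathered}
 \text{given $N_0$, the processes $(X_t)_{t\ge0}$ and $(\eps X_{-t})_{t\ge0}$
 are independent}\\
 \text{and have the same finite dimensional distributions.}
\end{gathered}
\end{equation}
This is a consequence of reversibility and the Markov property. It holds with
$\eps=1$ for a current or for the displacement of a tagged particle, and with
$\eps=-1$ for an occupation time $X_t=\int_0^tf(N_s)\,ds$.

Put $X_T(t)=X_{Tt}/\sigma_T$, where $\sigma_T\to\infty$. Our only hypothesis
on the large scale behavior is
\begin{equation}\label{A}
 X_T\Rightarrow B\quad\text{in }D,\qquad
 B\text{ a continuous centered Gaussian process.}
\end{equation}
Write $V(t)=EB_t^2$ and extend $B$ to $\R$ with stationary increments. Define
\begin{align}
 Q(s,t)&=\tfrac12E(B_s-\eps B_{-s})(B_t-\eps B_{-t}),\\
 R(s,t)&=\tfrac\eps2\bigl(V(s)+V(t)-V(s+t)\bigr),
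\end{align}
so that $Q(s,t)+R(s,t)=EB_sB_t$ for $s,t\ge0$.

\begin{thm}\label{thm:q}
Assume \eqref{rep} and \eqref{A}. There exist independent continuous centered
Gaussian processes $G$ and $M$ with covariances $Q$ and $R$, and
\[
 \Law(X_T\mid N_0)\Rightarrow\Law(M+G\mid M)
\]
as random probability measures on $D$.
\end{thm}

\begin{rem}
(a) Let $B=\xi^H$. Since $R(t,t)\ge0$, the theorem gives
\[
 H\le\tfrac12,\ \ G=\eta^H/\sqrt2\quad\text{if }\eps=1;\qquad
 H\ge\tfrac12,\ \ G=\zeta^H\quad\text{if }\eps=-1 .
\]
Thus the odd part of fBm is the noise produced by the dynamics, and $M$ is the
memory of the initial configuration. As an identity in law, $B=M+G$ is known
\cite{RT,DW}.

\noindent(b) The theorem applies, for example, to occupation times of
non-gradient reversible exclusion processes on $\Z$, for which \eqref{A} holds
with $H=\frac34$ \cite{GJ,GYZ}.

\noindent(c) If \eqref{A} is assumed only for finite dimensional
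distributions, the proof gives the conclusion in the same sense.
\end{rem}

\subsection{Systems under an external force}\label{sec:F}

Now let $\Omega$ be a compact metric space, and let $\mu$ have full support.
Let $(N,X)$ be the Markov process on $\Omega\times\Z$ with generator
\begin{equation}\label{gen}
 \cA f(\cdot,j)(\omega)+\sum_\pm\int r_\pm(\omega,d\omega')
 \bigl(f(\omega',j\pm1)-f(\omega,j)\bigr).
\end{equation}
Here $\cA$ generates a conservative Feller semigroup on $\Omega$, symmetric in
$L^2(\mu)$. It describes the transitions which do not change $X$. The finite
kernels $r_\pm$ are weakly continuous in $\omega$ and satisfy
\[
 \mu(d\omega)\,r_+(\omega,d\omega')=\mu(d\omega')\,r_-(\omega',d\omega).
\]
The process is symmetric with respect to the product of $\mu$ and the counting
measure. So, if $N_0$ has law $\mu$ and $X_0=0$, then \eqref{rep} holds with
$\eps=1$.

Let $F:\R\to\R$ be Lipschitz and write $F=-U'$. The \emph{forced system} is
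obtained by multiplying $r_\pm$ in \eqref{gen} by
\begin{equation}\label{rates}
 \exp\Bigl\{-\frac12\Bigl[U\Bigl(\frac{j\pm1}{\sigma_T}\Bigr)
 -U\Bigl(\frac j{\sigma_T}\Bigr)\Bigr]\Bigr\}.
\end{equation}
It starts from $(N_0,0)$, where $N_0$ has law $\mu$. If $F$ is unbounded, we
avoid explosions by stopping the system when $|j|$ exceeds $\sigma_T^2$. We
denote by $X^F_T(t)$ its second coordinate at time $Tt$, divided by
$\sigma_T$.

We will see that under \eqref{A} the function $V$ is smooth on $(0,\infty)$,
and that
\[
 \kappa=\tfrac12V'
\]
is nonnegative, nonincreasing and locally integrable. For $b\in D$, let
$z=\Psi_F(b)$ be the unique solution in $D$ of
\begin{equation}\label{vol}
 z(t)=b(t)+\int_0^t\kappa(t-s)F(z(s))\,ds .
\end{equation}

\begin{thm}\label{thm:F}
Assume that the system \eqref{gen} satisfies \eqref{A}. Then for every
Lipschitz function $F$,
\[
 X^F_T\Rightarrow\Psi_F(B)\quad\text{in }D .
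\]
More precisely, jointly with the convergence in Theorem \ref{thm:q},
\[
 \Law(X^F_T\mid N_0)\Rightarrow\Law\bigl(\Psi_F(M+G)\mid M\bigr).
\]
In particular, if $B=K\xi^H$, then $X^F_T$ converges to the solution of
\eqref{FLE}.
\end{thm}

\begin{rem}
(a) For $F=0$ the first conclusion is the hypothesis. So the Langevin equation
holds for all forces if and only if the invariance principle holds in
equilibrium.

\noindent(b) For constant $F$ the limit is $B_t+\frac12FV(t)$. This is the
Einstein relation in the form of Lebowitz and Rost, now for any Gaussian
limit.

\noindent(c) The conditional laws converge in distribution. We do not claim an
almost sure statement, nor one for a prescribed initial configuration such as
a periodic one.
\end{rem}

\subsection{Particle pictures}

Consider the symmetric nearest neighbor exclusion process on $\Z$, with jump
rate $\frac12$ in each direction. Start it from the Bernoulli measure of
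density $\rho\in(0,1)$, conditioned on a particle at the origin, and tag this
particle. Multiply the rates of the tagged particle, and of no other, by
\eqref{rates} with $\sigma_T=T^{1/4}$.

\begin{cor}\label{cor:sep}
The rescaled position $X^F_T$ of the tagged particle converges in law in $D$
to the solution of
\[
 Z_t=K\xi^{1/4}_t+\frac{K^2}4\int_0^t\frac{F(Z_s)}{\sqrt{t-s}}\,ds,
 \qquad K^2=\sqrt{\frac2\pi}\,\frac{1-\rho}\rho .
\]
Conditionally on the initial configuration, $K\xi^{1/4}$ is replaced by
$M+K\eta^{1/4}/\sqrt2$ with $M$ frozen, in the sense of Theorem \ref{thm:F}.
\end{cor}

The weight of the initial memory $M$ can be chosen freely, without changing
the dynamics.

\begin{cor}\label{cor:c}
Under the assumptions of Theorem \ref{thm:q}, for each $c\ge0$ there are
initial laws $\mu_T$ on $\Omega$ under which $X_T\Rightarrow cM+G$. For $c=0$
they can be taken to be point masses. Under the assumptions of Theorem
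\ref{thm:F}, for a given $F$, they can be chosen so that also
$X^F_T\Rightarrow\Psi_F(cM+G)$.
\end{cor}

\begin{rem}
(a) Let $B=\xi^H$. For $c=0,\,1,\,\sqrt2$ the process $cM+G$ is, respectively,
$\eta^H/\sqrt2,\ \xi^H,\ \zeta^H$ if $\eps=1$, and
$\zeta^H,\ \xi^H,\ \eta^H/\sqrt2$ if $\eps=-1$. Integrating $\eta^H$ gives the
negative sub-fBm. So any reversible system which produces fBm produces all the
companion processes studied in \cite{BT}.

\noindent(b) Equation \eqref{FLE} has a particle picture for its whole range
of $H$. For $H=\frac12$ take a simple random walk. For $H<\frac12$ take a
continuous time version of the urn model of \cite{DW}: independent particles
$k=1,2,\dots$ jump between two containers at rates $k^{-1/(2H)}$, $\mu$ is
uniform, and $X$ is the net flow. Then $X_t$ is a sum of independent centered
variables bounded by $1$, and
\[
 EX_t^2=\tfrac12\sum_k\bigl(1-e^{-2tk^{-1/(2H)}}\bigr)\sim K^2t^{2H}.
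\]
Lindeberg's theorem gives the finite dimensional limits. Rosenthal's
inequality gives $E|X_t|^p\le C_pt^{pH}$ for $t\ge1$ and $p\ge2$, and the
number of jumps in a unit time interval is Poisson. Tightness follows, so
\eqref{A} holds.
\end{rem}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:q}}

The central argument below is the one by which Zheng and Zhou \cite{ZZ} show
that an exchangeable sequence with a Gaussian pair is Gaussian; see also
\cite{JMR} for this use of Hardy's theorem. It rests on two classical facts.
By Hardy's theorem \cite{Ha}, if $|f(x)|\le Ce^{-x^2/(2s)}$ and
$|\int e^{iux}f(x)\,dx|\le Ce^{-su^2/2}$, then $f$ is a multiple of
$e^{-x^2/(2s)}$. By Cram\'er's theorem, both factors of a normal convolution
are normal.

Fix $t_1,\dots,t_n\ge0$, and let $\nu_T$ be the conditional law of
$(X_T(t_j))_j$ given $N_0$. The mean measures $E\nu_T$ converge, so the laws
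of the $\nu_T$ are tight. Let $\nu$ be a limit in law along a subsequence. By
\eqref{rep}, \eqref{A} and stationarity of increments, $E[\nu\otimes\nu]$ is
the law of $((B_{t_j})_j,(\eps B_{-t_j})_j)$.

Fix $a\in\R^n$ and put $q=\sum a_ia_jQ(t_i,t_j)$. Let $\nu_a$ be the image of
$\nu$ under $x\mapsto a\cdot x$, and let $\varrho$ be the convolution of
$\nu_a$ with its reflection. Then $E\varrho=\mathcal N(0,2q)$. If $q=0$, then
$\nu_a$ is a.s.\ a point mass. Let $q>0$. For any event $A$, the measure
$E[\varrho1_A]$ is dominated by $\mathcal N(0,2q)$. Since
$\hat\varrho=|\hat\nu_a|^2\ge0$, its Fourier transform lies between $0$ and
$e^{-qu^2}$. Hardy's theorem gives $E[\varrho1_A]=P(A)\,\mathcal N(0,2q)$. As
$A$ is arbitrary, $\varrho=\mathcal N(0,2q)$ a.s. By Cram\'er's theorem,
$\nu_a$ is a.s.\ normal with variance $q$.

Applying this to all rational $a$, we see that $\nu$ is a.s.\ Gaussian with
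covariance $(Q(t_i,t_j))$ and with some random mean $M$. Averaging its
characteristic function gives
\[
 Ee^{ia\cdot M}=e^{q/2}\,E\exp\Bigl(i\sum a_jB_{t_j}\Bigr).
\]
So $M$ is centered Gaussian with covariance $(R(t_i,t_j))$. This determines the
law of $\nu$.

By \eqref{A}, the conditional laws on $D$ are also tight as random measures,
and every limit is a.s.\ carried by continuous paths. By what we have proved,
applied at rational times, such a limit is a.s.\ a Gaussian measure on
continuous paths with covariance $Q$. It is therefore the law of the continuous
process $G_t=(B_t-\eps B_{-t})/\sqrt2$ translated by a continuous mean $M$, and
$M$ has the stated law. \qed

\subsection{Proof of Theorem \ref{thm:F}}

Until the last step we assume that $U$ is periodic, with period $\ell$. We put
$w=e^{-U}$, so that $w'=Fw$, and we normalize $w$ to have mean one.

\paragraph{Step 1. The system on a circle.}
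Let $\TT=\R/\ell\Z$ and $\Sigma=\Omega\times\TT$. Let $m$ be the product of
$\mu$ and the uniform probability on $\TT$, and let $\|\cdot\|$ be the norm of
$L^2(m)$. We consider the rescaled forced process $S_t=(N_{Tt},y_t)$ on
$\Sigma$, from an arbitrary starting point. Thus $y$ jumps by $\pm1/\sigma_T$,
and $r_\pm$ is multiplied by $(w(y\pm1/\sigma_T)/w(y))^{1/2}$.

This is a Feller process, since its generator $\cL^U$ is a bounded perturbation
of $T\cA$. We write $P^U_t$ for its semigroup and $E^U_p$ for the expectation
when $S_0=p$. It is symmetric with respect to $wm$, with the regular Dirichlet
form
\begin{multline}\label{form}
 \cE^U(f,g)=\frac T\ell\int_\TT\Bigl[w(y)\,\cE_\cA(f(\cdot,y),g(\cdot,y))\\
 +\sqrt{w(y)w(y+1/\sigma_T)}\int\nabla f\,\nabla g\;
 \mu(d\omega)r_+(\omega,d\omega')\Bigr]dy .
\end{multline}
Here $\cE_\cA$ is the form of $\cA$, and
$\nabla f=f(\omega',y+1/\sigma_T)-f(\omega,y)$. The domain $\cD$ does not
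depend on $U$. We omit the superscript when $U=0$, and we do not display the
dependence on $T$. Forms are extended bilinearly to complex functions, and
\[
 \cE^U_\lambda(f,g)=\cE^U(f,g)+\lambda\int fgw\,dm,\qquad
 \cE^U[f]=\cE^U(f,\bar f).
\]
The forms $\cE^U_\lambda$ and $\cE_\lambda$ are comparable, uniformly in $T$
and $\lambda\ge0$.

We use the following standard facts \cite[Sections 2.1, 3.2, 4.2]{FOT}, taking
elements of $\cD$ in their quasi-continuous versions. The energy measures
$\Gamma(u,v)$ of $\cE$ have total mass $\cE(u,v)$, charge no set of zero
capacity, and satisfy the Cauchy--Schwarz inequality. We write
$\Gamma[u]=\Gamma(u,\bar u)\ge0$. For bounded $f,u,v\in\cD$,
\begin{align}
 2\int f\,d\Gamma(u,v)&=\cE(fu,v)+\cE(u,fv)-\cE(uv,f),\label{leib}\\
 \int f\,d\Gamma[u]&=\lim_{t\to0}\frac1{2t}
 E_m\bigl[f(S_0)\,|u(S_t)-u(S_0)|^2\bigr].\label{lim}
\end{align}
For an open set $A\subset\Sigma$ with hitting time $\tau_A$, the function
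$e^U_A(p)=E^U_pe^{-\tau_A}$ belongs to $\cD$ and equals $1$ on $A$. It
minimizes $\cE_1^U[\,\cdot\,]$ among functions that are at least $1$ a.e.\ on
$A$, and $\cE^U_1(e^U_A,v)=0$ if $v=0$ a.e.\ on $A$. Taking $U=0$ and
$v=1-e_A$ gives
\begin{equation}\label{cap}
 \Cp(A):=\cE_1[e_A]=\int e_A\,dm .
\end{equation}

The quantity $\int w\,d\Gamma(f,g)$ is given by \eqref{form} with the geometric
mean replaced by the arithmetic one. Hence
\begin{equation}\label{arith}
 \Bigl|\cE^U(f,g)-\int w\,d\Gamma(f,g)\Bigr|
 \le C\sigma_T^{-1}\cE[f]^{1/2}\cE[g]^{1/2}.
\end{equation}

Let $\varphi(\omega,y)=e^{i\theta y}$ with $\theta\in\Theta:=(2\pi/\ell)\Z$. By
the spectral theorem, $Ee^{i\theta X_T(t)}=\int\bar\varphi\,P_t\varphi\,dm$ is
completely monotone in $t$. So is its limit $e^{-\theta^2V(t)/2}$. Therefore
$V$ is smooth, nondecreasing and concave on $(0,\infty)$, which gives the
properties of $\kappa$ stated in Section \ref{sec:F}. Since
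$\int_0^\infty e^{-\lambda t}\kappa(t)\,dt\to0$ as $\lambda\to\infty$, the
contraction principle in the norms $\sup_se^{-\lambda s}|z(s)|$ solves
\eqref{vol}. It also shows that $\Psi_F$ is Lipschitz for the uniform norm on
each bounded time interval.

We will use tightness in equilibrium through the following consequence. For
every $\beta>0$,
\begin{equation}\label{spike}
 \lim_{\delta\to0}\limsup_{T\to\infty}
 \Cp\bigl(\{|\varphi-P_\delta\varphi|>\beta\}\bigr)=0 .
\end{equation}
Indeed, let $O=\sup_{s\le t}|\varphi(S_{s+\delta})-\varphi(S_s)|$. For $s\le t$
we have $|\varphi-P_\delta\varphi|(S_s)\le E_m[O\mid S_r,\,r\le s]$. By Doob's
inequality and \eqref{cap}, the capacity is at most $e^{-t}+E_mO/\beta$. By
\eqref{A}, $\lim_{\delta\to0}\limsup_TE_mO=0$ for every $t$.

\paragraph{Step 2. The effect of the potential on the Dirichlet form.}
Let $a,b$ denote finitely supported functions $(0,\infty)\to\Theta$. Put
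$a^s(t)=a(t-s)$ and
\begin{gather*}
 g_a(p)=E_p\exp\Bigl(i\sum_ta(t)y_t\Bigr),\qquad
 k(a)=\sum_ta(t)\kappa(t),\\
 q(a,b)=\sum_{s,t}a(s)b(t)Q(s,t),\qquad
 \gamma(a,b)=\sum_{s,t}a(s)b(t)\kappa(s+t).
\end{gather*}
The function $g_a$ is continuous, $|g_a|\le1$, and $P_sg_a=g_{a^s}$. If $t_1$
is the first point of the support of $a$, then $g_a=P_{t_1}f$ with $|f|\le1$.
So the spectral theorem gives
\begin{equation}\label{bd}
 \cE[g_a]+\|\cL g_a\|+\|\cL^2g_a\|\le C,
\end{equation}
with $C$ depending only on a lower bound for $t_1$. Since
$Q(s,t)=\frac12(V(s+t)-V(|t-s|))$,
\begin{equation}\label{dq}
 \frac d{ds}\,q(a^s,b^s)\Big|_{s=0}=2\gamma(a,b).
\end{equation}
Up to the factor $\exp(iy\sum a(t))$, the function $g_a$ is a value of the
characteristic function of $\Law(X_T\mid N_0)$. Hence Theorem \ref{thm:q}
implies
\begin{equation}\label{prod}
 \bigl\||g_a|^2-e^{-q(a,a)}\bigr\|\to0,\qquad
 \bigl\|g_ag_b-e^{q(a,b)}g_{a+b}\bigr\|\to0 .
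\end{equation}

\begin{lem}\label{lem:key}
For every $a$, uniformly over $v\in\cD$ with $|v|\le1$ and $\cE[v]\le1$,
\[
 \cE^U(g_a,v)+\int\bigl(w\,\cL g_a+i\,k(a)\,w'g_a\bigr)v\,dm\to0 .
\]
\end{lem}

Informally, $\cL^Ug_a\approx\cL g_a+ik(a)Fg_a$.

\begin{proof}
Write $g=g_a$. We use without comment that a product of uniformly bounded
functions of bounded energy has bounded energy.

\emph{(i) The modulus of $g$ has vanishing energy.} Put $c=e^{-q(a,a)}$ and
$\gamma=\gamma(a,a)$. By \eqref{prod}, $\|P_sg\|^2\to e^{-q(a^s,a^s)}$ for
every $s\ge0$. The second derivatives in $s$ are bounded by \eqref{bd}, so the
first derivatives at $0$ converge. By \eqref{dq},
\[
 \cE[g]\to\gamma c,\qquad\text{and likewise}\qquad
 \cE[g_{2a}]\to4\gamma c^4 .
\]
Next, $g^2=c^{-1}g_{2a}+r$ with $\|r\|\to0$, and
$\cE[u+r]\ge\cE[u]-2\|\cL u\|\,\|r\|$. Hence
$\liminf\cE[g^2]\ge4\gamma c^2$. From \eqref{lim} and
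$|z^2-z'^2|^2\le2(|z|^2+|z'|^2)|z-z'|^2$ we obtain
$\cE[g^2]\le4\int|g|^2d\Gamma[g]$. Thus
\begin{equation}\label{low}
 \liminf\int|g|^2\,d\Gamma[g]\ge\gamma c^2 .
\end{equation}
By \eqref{leib} and \eqref{bd}, for every bounded $f\in\cD$,
\begin{equation}\label{star}
 \Bigl|2\int f\,d\Gamma[g]+\cE(|g|^2,f)\Bigr|
 =\bigl|\cE(fg,\bar g)+\cE(g,f\bar g)\bigr|\le C\|f\| .
\end{equation}
Take $f=|g|^2-c$, whose norm tends to $0$. We get
\[
 \cE[|g|^2]=2c\,\cE[g]-2\int|g|^2\,d\Gamma[g]+o(1),
\]
and \eqref{low} gives $\cE[|g|^2]\to0$. Returning to \eqref{star}, we conclude
that, uniformly in bounded $f\in\cD$,
\begin{equation}\label{equi}
 \Bigl|\int f\,d\Gamma[g]\Bigr|\le C\|f\|+o(1)\,\cE[f]^{1/2}.
\end{equation}

\emph{(ii) The product formula holds in energy.} Fix $b$ and put
\[
 g'=g_b,\qquad g''=e^{q(a,b)}g_{a+b},\qquad u=gg'-g''.
\]
The functions $u$ are uniformly bounded, have bounded energy, and satisfy
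$\|u\|\to0$. By \eqref{leib},
\[
 \cE[u]=\cE(\bar ug,g')+\cE(g,\bar ug')-\cE(g'',\bar u)
 -2\int\bar u\,d\Gamma(g,g').
\]
The first three terms are $O(\|u\|)$ by \eqref{bd}. The last integral is at
most $(\int|u|^2d\Gamma[g])^{1/2}\cE[g']^{1/2}$, which tends to $0$ by
\eqref{equi}. Hence $\cE[u]\to0$.

Now let $u_s=g_{a^s}g_{b^s}-e^{q(a^s,b^s)}g_{(a+b)^s}$ for $0\le s\le1$. It
tends to $0$ in $L^1(m)$ for each $s$, and its second derivative in $s$ is
bounded in $L^1(m)$ by \eqref{bd}. So its first derivative at $0$ tends to $0$.
By \eqref{dq} this means that
\begin{equation}\label{Lprod}
 \cL g''-\bigl(g'\cL g+g\,\cL g'-2\gamma(a,b)gg'\bigr)\to0
 \quad\text{in }L^1(m).
\end{equation}

\emph{(iii) The weight $g_b$.} By \eqref{leib}, (ii) and \eqref{Lprod},
uniformly in $v$,
\begin{align}
 \int g'\,d\Gamma(g,v)
 &=\tfrac12\bigl(\cE(g'',v)+\cE(g,g'v)-\cE(gv,g')\bigr)+o(1)\notag\\
 &=-\int\bigl(g'\cL g-\gamma(a,b)\,g'g\bigr)v\,dm+o(1).\label{wb}
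\end{align}

\emph{(iv) The weight $w$.} Let $\varphi=e^{i\theta y}$ and
$b=\theta1_{\{\delta\}}$, so that $g'=P_\delta\varphi$. Let
$A=\{|\varphi-g'|>\beta\}$. By \eqref{equi} and \eqref{cap},
\[
 \int|\varphi-g'|^2\,d\Gamma[g]\le\beta^2\cE[g]+4\int e_A\,d\Gamma[g]
 \le C\beta^2+C\Cp(A)^{1/2}+o(1),
\]
with $C$ independent of $\beta$ and $\delta$. Also
$\|\varphi-g'\|^2\le\beta^2+4\Cp(A)$, and $\gamma(a,b)\to\theta k(a)$ as
$\delta\to0$. In \eqref{wb} we let $T\to\infty$, then $\delta\to0$, then
$\beta\to0$. By \eqref{spike} and the Cauchy--Schwarz inequality,
\[
 \int\varphi\,d\Gamma(g,v)
 +\int\bigl(\varphi\,\cL g+i\,k(a)\,(\partial_y\varphi)\,g\bigr)v\,dm\to0
\]
uniformly in $v$. The left side is linear in $\varphi$ and is bounded by
$C\|\varphi\|_{C^1(\TT)}$. Approximating $w$ in $C^1$ by trigonometric
polynomials, we may replace $\varphi$ by $w$. The lemma now follows from
\eqref{arith}.
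\end{proof}

\paragraph{Step 3. Finite dimensional distributions from a typical point.}
Put $k_a(s)=\sum_{t>s}a(t)\kappa(t-s)$, an integrable function, and
\[
 g^U_a(p)=E^U_p\exp\Bigl(i\sum_ta(t)y_t
 -i\int_0^\infty k_a(s)F(y_s)\,ds\Bigr).
\]
We claim that
\begin{equation}\label{typ}
 \|g^U_a-g_a\|\to0 .
\end{equation}

Let $t_1$ be the first point of the support of $a$, and fix $s<t_1$. For
$r\le s$ write $g_r=g_{a^{-r}}$. Then $\partial_rg_r=-\cL g_r$ and
$k(a^{-r})=k_a(r)$. For continuous $v$ with $|v|\le1$, let $v_r$ solve
\[
 \partial_rv_r=\cL^Uv_r-ik_a(r)Fv_r,\qquad v_0=v .
\]
By the Feynman--Kac formula $|v_r|\le1$. Since the potential is purely
imaginary, $\int_0^s\cE^U[v_r]\,dr\le\frac12$. For $r>0$,
\[
 \frac d{dr}\int v_rg_rw\,dm
 =-\cE^U(g_r,v_r)-\int\bigl(w\,\cL g_r+ik_a(r)w'g_r\bigr)v_r\,dm .
\]
By Lemma \ref{lem:key}, the right side is bounded by
$\Delta_T(r)(1+\cE[v_r]^{1/2})$, where $\Delta_T(r)\to0$ does not depend on
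$v$. By \eqref{bd}, $\Delta_T(r)\le C$ for $r\le s$. So the integral of the
right side over $[0,s]$ tends to $0$, uniformly in $v$. By symmetry of $\cL^U$
and the Feynman--Kac formula, this says that
\begin{equation}\label{duh}
 E^U_p\Bigl[e^{-i\int_0^sk_a(r)F(y_r)\,dr}g_s(S_s)\Bigr]-g_a(p)\to0
 \quad\text{in }L^1(m).
\end{equation}

We now let $s\uparrow t_1$. Let $a'(t)=a(t+t_1)$ for $t>0$, and let
$f=e^{ia(t_1)y}g_{a'}$. Then $g_s=P_hf$ with $h=t_1-s$. By \eqref{A},
$\lim_{h\to0}\limsup_T\|P_hf-f\|=0$. For the stationary forced process and any
$\delta>0$,
\[
 \bigl(E^U_{wm}|g_s(S_s)-f(S_{t_1})|^2\bigr)^{1/2}
 \le C\|P_hf-f\|+C\|P_\delta f-f\|+\bigl(2h\,\cE^U[P_\delta f]\bigr)^{1/2}.
\]
Since $\cE^U[P_\delta f]\le C/\delta$, the choice $\delta=\sqrt h$ makes this
small. Therefore \eqref{duh} also holds with $s=t_1$ and with $f$ in place of
$g_s$.

By the Markov property,
\[
 g^U_a(p)=E^U_p\Bigl[e^{-i\int_0^{t_1}k_a(r)F(y_r)\,dr}\,
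 e^{ia(t_1)y_{t_1}}g^U_{a'}(S_{t_1})\Bigr].
\]
Since $wm$ is invariant, \eqref{typ} follows by induction on the size of the
support of $a$.

\paragraph{Step 4. Starting at the origin.}
The initial law $\mu\otimes\delta_0$ is singular with respect to $m$. We reach
it by the method of difference quotients in $y$. Let
$\vartheta_zf(\omega,y)=f(\omega,y+z)$ and
$U_z=U(\cdot+z)$, and put
\[
 L(f)=\sup_{z\ne0}\|\vartheta_zf-f\|/|z| .
\]
If $f$ is bounded and continuous in $y$, the one dimensional Sobolev inequality
gives
\begin{equation}\label{sob}
 \int|f(\omega,0)|^2\,\mu(d\omega)\le C\|f\|\bigl(\|f\|+L(f)\bigr).
\end{equation}
We have $\vartheta_zP^U_t=P_t^{U_z}\vartheta_z$. By \eqref{form}, uniformly in
$\lambda\ge0$,
\begin{equation}\label{pert}
 |\cE_\lambda^{U_z}(f,g)-\cE_\lambda^U(f,g)|
 \le C|z|\,\cE_\lambda[f]^{1/2}\cE_\lambda[g]^{1/2}.
\end{equation}

For complex $\lambda$ with $|\arg\lambda|\le3\pi/4$, let
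$u=(\lambda-\cL^U)^{-1}f$ and $u'=(\lambda-\cL^{U_z})^{-1}f$. Then
$|\lambda|\|u'\|^2+\cE[u']\le C\|f\|^2/|\lambda|$. Subtract the weak equations
for $u$ and $u'$, test with the conjugate of $d=u-u'$, and use \eqref{pert}.
This gives
\[
 |\lambda|\|d\|^2+\cE[d]
 \le C|z|\,\|f\|\bigl(\|d\|+|\lambda|^{-1/2}\cE[d]^{1/2}\bigr),
\]
so $\|d\|\le C|z|\,\|f\|/|\lambda|$. We integrate against $e^{\lambda t}$ along
the boundary of the set $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge1/t\}$. The
result is $\|P^U_t-P^{U_z}_t\|\le C|z|$ in operator norm, uniformly in $t>0$.

Thus the commutator of $\vartheta_z$ with $P^U_t$ has norm at most $C|z|$. The
same is true for multiplication by $F$ or by $e^{ia(t)y}$. Expand
$\exp(-i\int k_aF)$ in a power series in the definition of $g^U_a$. The term of
order $n$ is an integral of products of $O(n)$ such operators applied to $1$,
so it contributes at most $C^{n+1}/n!$ to $L(g^U_a)$. Hence $L(g^U_a)\le C$,
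and likewise $L(g_a)\le C$. By \eqref{typ} and \eqref{sob},
\begin{equation}\label{orig}
 g^U_a(\cdot,0)-g_a(\cdot,0)\to0\quad\text{in }L^2(\mu).
\end{equation}

The same idea controls hitting probabilities. Let $A=A_0\times\TT$ with $A_0$
open, and let $e=e^U_A$. Then $\vartheta_ze=e_A^{U_z}$, and $e-\vartheta_ze$
vanishes on $A$. Hence
\[
 \cE_1^U[e-\vartheta_ze]
 =(\cE_1^{U_z}-\cE_1^U)(\vartheta_ze,\,e-\vartheta_ze).
\]
By \eqref{pert} and the minimizing property of $e$, we get
$\|e\|+L(e)\le C\Cp(A)^{1/2}$. For fixed $T$ the function $e$ is continuous in
$y$, because only the bounded rates \eqref{rates} depend on $y$. So \eqref{sob}
gives
\begin{equation}\label{hit}
 P^U_{\mu\otimes\delta_0}(\tau_A\le t)\le Ce^t\Cp(A)^{1/2}.
\end{equation}

\paragraph{Step 5. Tightness.}
Let $\varphi=e^{2\pi iy/\ell}$ and $\psi=P_\delta\varphi$. For $\lambda\ge1$
put
\[
 \psi^\lambda=\lambda(\lambda-\cL^U)^{-1}\psi,\qquad h=\psi-\psi^\lambda .
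\]
These functions are continuous, $|\psi^\lambda|\le1$ and
$|\cL^U\psi^\lambda|\le2\lambda$. In this step constants may depend on
$\delta$, but not on $\lambda$. For $v\in\cD$ we have
\begin{equation}\label{heq}
 \cE^U_\lambda(h,v)=\cE^U(\psi,v).
\end{equation}
Taking $v=\bar h$ gives $\cE_\lambda[h]\le C$, so $\|h\|\le C\lambda^{-1/2}$.
Lemma \ref{lem:key}, applied to $\psi$ and to a multiple of $\bar h$, improves
this to
\[
 \cE_1[h]\le C\|h\|+o(1)\le C\lambda^{-1/2}+o(1).
\]
Since $\vartheta_z\psi=e^{2\pi iz/\ell}\psi$, the function
$e^{-2\pi iz/\ell}\vartheta_zh$ solves \eqref{heq} with $U_z$ in place of $U$.
Subtracting the two equations and using \eqref{pert}, we obtain
$\cE_1[\vartheta_zh-h]\le Cz^2$.

Expand $h=\sum_{n\in\Z}h_n(\omega)\varphi^n$. The terms are orthogonal for
$\cE_1$, because this form is invariant under translations. The last bound
therefore gives $\sum n^2\cE_1[h_n\varphi^n]\le C$. Let $h^*=\sum|h_n|$. Taking
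the modulus does not increase the energy, so for every $n_0\ge1$
\[
 \cE_1[h^*]^{1/2}\le\sum_n\cE_1[h_n\varphi^n]^{1/2}
 \le(2n_0+1)^{1/2}\cE_1[h]^{1/2}+Cn_0^{-1/2}.
\]
Hence $\lim_{\lambda\to\infty}\limsup_T\cE_1[h^*]=0$.

Fix $\beta>0$ and consider the open set
\[
 A=\{|\varphi-\psi|>\beta\}\cup
 \bigl\{(\omega,y):\ \sup_{y'}|h(\omega,y')|>\beta\bigr\}.
\]
It has the form $A_0\times\TT$. Since $|h|\le h^*$, the second set has capacity
at most $\cE_1[h^*]/\beta^2$. Choose $\delta$ small according to
\eqref{spike}, and then $\lambda$ large. By \eqref{hit} we can achieve
\[
 \limsup_TP^U_{\mu\otimes\delta_0}(\tau_A\le t+1)\le\beta .
\]
Outside $A$ we have $|\varphi-\psi^\lambda|\le2\beta$. Let $\tau\le t$ be a
stopping time and let $u<1$. Since $|\varphi|=1$, Dynkin's formula for
$\psi^\lambda$ gives, under $P^U_{\mu\otimes\delta_0}$,
\begin{align*}
 E|\varphi(S_{\tau+u})-\varphi(S_\tau)|^2
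 &=2\operatorname{Re}E\bigl[\bar\varphi(S_\tau)
 (\varphi(S_\tau)-\varphi(S_{\tau+u}))\bigr]\\
 &\le4\lambda u+16\beta+o(1),
\end{align*}
uniformly in $\tau$ and $u$. As $\beta$ is arbitrary, Aldous' criterion
\cite{Al} shows that the processes $\varphi(S_\cdot)$ are tight. The jumps of
$X^F_T$ have size $1/\sigma_T$. So the limits of $\varphi(S_\cdot)$ are
continuous, and their lifts $X^F_T$ to the line are also tight, with continuous
limits.

\paragraph{Step 6. Conclusion.}
Define
\[
 Y_T(t)=X^F_T(t)-\int_0^t\kappa(t-s)F(X^F_T(s))\,ds ,
\]
so that $X^F_T=\Psi_F(Y_T)$. By Step 5, the processes $Y_T$ are tight with
continuous limits. Let $(\nu,\nu')$ be a limit in law of the pair
\[
 \bigl(\Law(X_T\mid N_0),\ \Law(Y_T\mid N_0)\bigr).
\]
Statement \eqref{orig} says that
\[
 E\bigl[e^{i\sum a(t)Y_T(t)}\mid N_0\bigr]
 -E\bigl[e^{i\sum a(t)X_T(t)}\mid N_0\bigr]\to0\quad\text{in }L^2 .
\]
We use it for the countably many $a$ supported on rational times. It follows
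that a.s.\ $\nu$ and $\nu'$ have the same image under reduction of paths modulo
$\ell$. Both measures are carried by continuous paths starting at $0$, and such
a path is determined by its reduction. Hence $\nu=\nu'$ a.s. The map $\Psi_F$
is continuous at continuous paths, so Theorem \ref{thm:q} gives the assertion
for periodic $U$.

For a general Lipschitz $F$ and $n\ge1$, choose a periodic Lipschitz function
$F_n$ with mean zero which equals $F$ on $[-n-1,n+1]$. The processes $X^F_T$
and $X^{F_n}_T$ can be coupled, from the same initial configuration, so that
they agree until they leave $[-n,n]$. The paths $\Psi_F(B)$ and
$\Psi_{F_n}(B)$ also agree until they leave this interval. By the periodic
case, for every $t$,
\[
 \limsup_TP\Bigl(\sup_{s\le t}|X^{F_n}_T(s)|\ge n\Bigr)
 \le P\Bigl(\sup_{s\le t}|\Psi_F(B)(s)|\ge n\Bigr).
\]
The right side tends to $0$ as $n\to\infty$, so the result for $F_n$ implies
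the result for $F$. \qed

\subsection{Proof of Corollary \ref{cor:sep}}

Let $N$ be the configuration seen from the tagged particle. Then
$\Omega=\{0,1\}^{\Z\setminus\{0\}}$, $\mu$ is the Bernoulli measure, and $\cA$
generates symmetric exclusion on the two half-lines. The kernel $r_\pm$ has
mass $\frac12(1-\omega(\pm1))$ and is concentrated on the configuration seen
after the jump. A jump to the right is a $\mu$-preserving bijection from
$\{\omega(1)=0\}$ onto $\{\omega(-1)=0\}$, and a jump to the left is its
inverse. So we are in the setting of Section \ref{sec:F}.

It remains to check \eqref{A}. Peligrad and Sethuraman \cite{PS} work under the
unconditioned Bernoulli measure and tag the first particle to the left of
$\frac12$. They prove that the rescaled current $T^{-1/4}J(Tt)$ across the bond
$(0,1)$ converges to $\rho K\xi^{1/4}$ in the uniform topology. They also prove
that $T^{-1/4}|X_{Tt}-J(Tt)/\rho|\to0$ in probability, uniformly on bounded
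intervals. The second statement persists when we condition on a particle at
the origin, an event of positive probability. So does the first, because in the
stirring construction a change at one site changes $J$ by at most $1$. Hence
\eqref{A} holds with $B=K\xi^{1/4}$, and Theorem \ref{thm:F} applies. \qed

\subsection{Proof of Corollary \ref{cor:c}}

Let $\mathcal S$ be the support of the law of $M$ in the space of continuous
paths. It is a closed linear subspace, since $M$ is centered Gaussian. The map
$b\mapsto\Law(b+G)$ is continuous. So, for $b\in\mathcal S$, Theorem
\ref{thm:q} shows that $\Law(X_T\mid N_0)$ lies in any given neighborhood of
$\Law(b+G)$ with positive probability, for all large $T$. Hence there are
configurations $\omega_T(b)$ from which $X_T\Rightarrow b+G$. Taking $b=0$
settles the case $c=0$.

For general $c$ we have $cM\in\mathcal S$ a.s. We approximate the law of $cM$
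by laws with finite support in $\mathcal S$, take the corresponding mixtures of
point masses at the $\omega_T(b)$, and use a diagonal argument. For the forced
system we apply the same reasoning to the map
$b\mapsto(\Law(b+G),\Law(\Psi_F(b+G)))$ and to the joint convergence in Theorem
\ref{thm:F}. \qed

\end{document}
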